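\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{theorem}{Theorem}

\renewcommand{\H}{\mathcal{H}^1}
\newcommand{\M}{\mathbb{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cb}{bot}
\DeclareMathOperator{\ct}{top}
\DeclareMathOperator{\cl}{left}
\DeclareMathOperator{\crr}{right}

\title{Optimality of a self-similar tree in the Steiner problem is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A Steiner tree for a compact planar set $A$ is a shortest connected set containing $A$. Cherkashin and Teplitskaya showed that a self-similar tree can be a Steiner tree for a fractal of positive dimension.

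We prove that no algorithm decides whether a given self-similar tree is a Steiner tree for a given self-similar Cantor set. Uniqueness is undecidable as well. We also construct a self-similar Cantor set which has no self-similar, and even no computable, Steiner tree, and one whose Steiner trees have transcendental length. All these sets are generated by similarities with coefficients in $\mathbb{Q}(\sqrt{-3})$.
\end{abstract}

\section{Introduction}

Let $A\subset\mathbb{R}^2$ be a compact set of zero length (one-dimensional Hausdorff measure $\H$) which lies in some continuum of finite length. A \textit{Steiner tree} for $A$ is a continuum $S\supset A$ of the least possible length; the points of $A$ are called \textit{terminals}. By~\cite{PS13} and~\cite{GP}, such an $S$ exists and
\begin{itemize}
\item $S$ has no loops and lies in the convex hull of $A$,
\item $S\setminus A$ is a locally finite graph with straight edges, whose vertices (\textit{Steiner points}) have degree three and angles $2\pi/3$,
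\item $S$ is a finite tree if $A$ is finite.
\end{itemize}

These conditions are far from sufficient. For a finite $A$ one can still check optimality by going through all combinatorial types, although the problem is NP-hard~\cite{GGJ,RTW}. For an infinite $A$ this is impossible, and each known example has needed an argument of its own; see the survey~\cite{T}.

\subsection{Self-similar Steiner trees}

Paolini, Stepanov and Teplitskaya~\cite{PST} proved that an infinite binary tree with rapidly decreasing edges is a Steiner tree for its root and its leaves. They asked about the self-similar tree $\Sigma(\lambda)$, whose edges of level $k$ have length $\lambda^k$. As recounted in~\cite{PS23}, the calibration method of Marchese and Massaccesi~\cite{MM} was developed for this question but did not settle it. The answer came from symmetry arguments.

\begin{theorem}[Cherkashin--Teplitskaya~\cite{CT}, Paolini--Stepanov~\cite{PS23}]\label{th:old}
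For small $\lambda>0$ the tree $\Sigma(\lambda)$ is the unique Steiner tree for its root and its leaves.
\end{theorem}

Optimality for $\lambda<1/300$ is proved in~\cite{CT}, and uniqueness for $\lambda<1/25$ in~\cite{PS23}. Later Cherkashin, Paolini and Teplitskaya~\cite{CPT} solved the problem for certain geometric progressions on the sides of an angle. There the solutions are uncountably many, but self-similar ones are among them.

This work leaves two basic questions. Is there a general method for proving statements like Theorem~\ref{th:old}? Does a self-similar set always have a self-similar Steiner tree? We answer both in the negative.

Identify the plane with $\mathbb{C}$, put $\omega=e^{i\pi/3}$, and call a point \textit{rational} if it lies in $\mathbb{Q}(\omega)=\mathbb{Q}+i\sqrt3\,\mathbb{Q}$. Let $D$ be the closed unit disc. Consider finitely many similarities $f_x$, $x\in X$, with ratios $r_x$, such that the discs $f_x(D)$ are disjoint and lie in the interior of $D$, and $\sum r_x<1$. We call the compact set $A=\bigcup_x f_x(A)$ a \textit{self-similar Cantor set}. It is \textit{rational} if the $f_x$ have rational coefficients. For a word $w=x_1\dots x_k$ put $f_w=f_{x_1}\circ\dots\circ f_{x_k}$ and $r_w=r_{x_1}\cdots r_{x_k}$.

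A \textit{tree on $A$} is a continuum $\Sigma$ without loops such that $A\subset\Sigma\subset D$ and $\Sigma\setminus A$ has the local structure described above. It is \textit{self-similar} if there are only finitely many different \textit{magnifications} $f_w^{-1}(\Sigma)\cap D$. Such a tree has a finite description: for each magnification, one lists its segments outside the discs $f_x(D)$ and says which magnification is seen in each of these discs. An \textit{explicit pair} $(A,\Sigma)$ consists of a rational self-similar Cantor set and a self-similar tree on it, described in this way by algebraic numbers.

\begin{theorem}\label{th:undec}
From a Turing machine $P$ one can compute
\begin{itemize}
\item[(i)] an explicit pair $(A,\Sigma)$ such that $\Sigma$ is a Steiner tree for $A$ if and only if $P$ does not halt;
\item[(ii)] an explicit pair $(A,\Sigma)$ such that $\Sigma$ is a Steiner tree for $A$, and it is the only one if and only if $P$ halts.
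\end{itemize}
In each item the similarities do not depend on $P$, except for one translation vector.
\end{theorem}

A compact set is \textit{computable} if an algorithm approximates it by finite sets in the Hausdorff metric to any requested accuracy.

\begin{theorem}\label{th:noncomp}
\begin{itemize}
\item[(i)] There is a rational self-similar Cantor set none of whose Steiner trees is computable or self-similar.
\item[(ii)] There is a rational self-similar Cantor set whose Steiner trees have transcendental length.
\end{itemize}
\end{theorem}

In both theorems the Hausdorff dimension of $A$ is positive and can be made arbitrarily small. The next corollary shows that no method of proof, by calibrations or otherwise, covers all self-similar Steiner trees.

\begin{cor}
If ZFC is consistent, there is an explicit pair $(A,\Sigma)$ such that $\Sigma$ is a Steiner tree for $A$, but this cannot be proved in ZFC.
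\end{cor}

\begin{proof}
The length of $\Sigma$ is found from a finite linear system. The Steiner length of $A$ differs from that of the finite set $\{f_w(0):|w|=k\}$ by at most an explicit multiple of $(\sum r_x)^k$. So if $\Sigma$ is not optimal, a finite computation proves it. Hence the provably optimal pairs form an enumerable subset of the optimal pairs. By Theorem~\ref{th:undec}(i) the set of all optimal pairs is not enumerable.
\end{proof}

The idea of the proof is to design a finite pattern $X$ with several shortest networks and to substitute it into itself. A Steiner tree for the resulting fractal chooses one of these networks in every copy of $X$. The length of each component of $S\setminus A$ is the modulus of a complex series, and the choices are the digits of its imaginary part. We arrange that all imaginary parts vanish exactly when the choices form Wang tilings of a quadrant.

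Several ingredients are borrowed. Rows of points serve as wires in~\cite{GGJ}, and a sum of numbers is stored in the tilt of a Steiner tree in~\cite{RTW}. Lemma~\ref{lm:graph} is a variant of the stabilization theorem of Ivanov and Tuzhilin~\cite{IT}. Passing from one scale to the next through a problem with a free end on a line comes from~\cite{CT,PS23}. The simulation of machines by tiles is due to Wang~\cite{W}, and non-computable tilings to Hanf~\cite{Ha}. For undecidable questions about attractors themselves see~\cite{Du}.

Our pattern is very large, and its parameters come from compactness arguments. Also, in contrast to Theorem~\ref{th:old}, the set $\Sigma\setminus A$ is disconnected. We do not know whether the problem is decidable for two similarities, or for trees with connected $\Sigma\setminus A$.

\section{Proof of Theorems~\ref{th:undec} and~\ref{th:noncomp}}

Let $\Omega$ be the set of sixth roots of unity and $\ip{a}{b}=\Re(a\bar b)$. We shall constantly use Maxwell's formula~\cite{GP}. Take a finite tree with vertices of degree one and three. Give each oriented edge $e$ a direction $u_e\in\Omega$ which changes sign with the orientation, so that the three directions leaving an inner vertex sum to zero. Then for any placement of the vertices in the plane
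\begin{equation}\label{eq:maxwell}
\sum_e \bar u_e\,\vec e=\sum_{\text{leaves }p}\bar u_p\,p,
\end{equation}
where $u_p$ is the direction of the edge leading to $p$. So the length is at least the real part of the right-hand side. Equality holds exactly when every $\vec e$ is a non-negative multiple of $u_e$.

\subsection{Networks with rays}

Let $X$ be a finite set and $U\subset\Omega$. A \textit{network} for $(X,U)$ is a continuum $T\supset X$ with marked points $a_u\in T$, $u\in U$. Its \textit{cost} is
\[
\H(T)-\sum_{u\in U}\ip{a_u}{u}.
\]
Let $h(X,U)$ be the infimum of the cost and $\M(X,U)$ the set of minimizers. A minimizer is a Steiner tree for $X\cup\{a_u\}$, and it remains a minimizer when it is prolonged from $a_u$ in the direction $u$. We therefore regard it as a tree with one infinite ray for each $u\in U$.

Denote by $U_x(T)$ the set of directions in which edges and rays of $T$ leave $x\in X$. Call $T$ \textit{hexagonal} if all its edges have directions in $\Omega$. By~\eqref{eq:maxwell} a hexagonal minimizer has cost $-\sum_{x}\sum_{v\in U_x(T)}\ip{x}{v}$. Call $U$ \textit{straight} if $U\subset\{u,-u\}$ for some $u$.

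A \textit{$(U,\tau)$-tree} for a compact set $K$ is a Steiner tree for $K\cup\{a_u:u\in U\}$ in which $\dist(a_u,K)\ge1/\tau$ and a single edge leads to $a_u$, at an angle less than $\tau$ with $u$. This edge is called a \textit{port edge}. A \textit{$\tau$-thickening} of $X$ is a union of non-empty compact sets $K^x$, $x\in X$, of zero length such that each $K^x\cup\{x\}$ lies in a continuum of length at most $\tau$.

We say that a $(U,\tau)$-tree $S$ for a thickening \textit{$\eta$-follows} $T\in\M(X,U)$ if two conditions hold.
\begin{itemize}
\item Outside the discs $B_\eta(x)$, $x\in X$, the sets $S$ and $T$ are isomorphic finite forests, port edges corresponding to rays. Corresponding vertices are closer than $\eta$, and corresponding edges make angles less than $\eta$.
\item Each $S\cap\overline{B_\eta(x)}$ is a Steiner tree for $K^x$ and the $|U_x(T)|$ points where $S$ crosses $\partial B_\eta(x)$.
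\end{itemize}

Our first lemma consists of standard compactness arguments, which are given in the Appendix.

\setcounter{lemma}{-1}
\begin{lemma}\label{lm:0}
Let $X$ be finite and $U$ straight.
\begin{itemize}
\item[(i)] Every port edge of a $(U,\pi/12)$-tree for $K$ starts at distance at most $\diam K$ from $K$.
\item[(ii)] $\M(X,U)$ is not empty.
\item[(iii)] Let $\M(X,U)$ be finite. For every small $\eta>0$ there is $\tau>0$ such that every $(U,\tau)$-tree for a $\tau$-thickening of $X$ $\eta$-follows some $T\in\M(X,U)$.
\end{itemize}
\end{lemma}

We build the pattern by replacing points with small clusters. Given non-empty finite sets $Y_x$, put
\[
X_\varepsilon=\bigcup_{x\in X}(x+\varepsilon Y_x),\qquad \gamma(T)=\sum_{x\in X}h(Y_x,U_x(T)).
\]
A \textit{refinement} of $T$ is a network obtained from $T$ by small parallel translations of its edges and by inserting at each $x$ a copy $x+\varepsilon T_x$ of some $T_x\in\M(Y_x,U_x(T))$. The rays of this copy run along the adjacent edges.

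\begin{lemma}\label{lm:replace}
Let $U$ be straight and let $\M(X,U)$ consist of finitely many hexagonal trees. Suppose that for all small $\varepsilon$ some tree minimizing $\gamma$ on $\M(X,U)$ has a refinement. Then for small $\varepsilon$ the set $\M(X_\varepsilon,U)$ consists exactly of the refinements of the trees minimizing $\gamma$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:0}, for small $\varepsilon$ every $S\in\M(X_\varepsilon,U)$ $\eta$-follows some $T\in\M(X,U)$. Let $b_{x,v}$ be the crossing point which corresponds to $v\in U_x(T)$. By~\eqref{eq:maxwell} the length of $S$ outside the discs is at least $\sum_u\ip{a_u}{u}-\sum_{x,v}\ip{b_{x,v}}{v}$. Its length in $B_\eta(x)$ is at least $\sum_v\ip{b_{x,v}-x}{v}+\varepsilon h(Y_x,U_x(T))$. So the cost of $S$ is at least $h(X,U)+\varepsilon\gamma(T)$, and equality holds exactly for refinements of $T$.
\end{proof}

The main cluster is the \textit{bead} $\mathcal{B}=\{p,q\}$, where $p=3\omega$ and $q=4\bar\omega$; see Fig.~\ref{fig}.

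\begin{lemma}\label{lm:bead}
\begin{itemize}
\item[(i)] $h(\mathcal{B},\{-1\})=7$, and the only minimizer is the tripod centered at $0$.
\item[(ii)] $h(\mathcal{B},\{\pm1\})=5$, and the minimizers are the following trees $\mathcal{N}_\beta$, $0\le\beta\le3$. The point $\beta\omega$ is joined to $p$ and to $q+\beta\omega$, which is joined to $q$. The left ray starts at $\beta\omega$ and the right ray starts at $q+\beta\omega$.
\end{itemize}
\end{lemma}

\begin{proof}
Item (i) is~\eqref{eq:maxwell} for a tripod. In (ii) a shortest tree on $a_{-1},a_1,p,q$ has one of three combinatorial types, possibly with degenerate edges. If $a_{-1}$ is paired with $a_1$, the cost is at least $|p-q|=\sqrt{37}$. If it is paired with $q$, then by~\eqref{eq:maxwell} the cost is at least $\ip{q-p}{\bar\omega}=11/2$. If it is paired with $p$, the cost is at least $\ip{p-q}{\omega}=5$. In the last case equality means that the rays are horizontal and that the edge to $p$, the middle edge and the edge to $q$ have directions $\omega,\bar\omega,-\omega$. These are the trees $\mathcal{N}_\beta$.
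\end{proof}

In units of $\sqrt3/2$, the ray of the tripod has height $0$, and the rays of $\mathcal{N}_\beta$ have heights $\beta$ and $\beta-4$.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.62,every node/.style={font=\small}]
\foreach \sx/\sy in {0/0,2.5/4.33}{
 \begin{scope}[shift={(\sx,\sy)}]
 \foreach \y in {0,1.732,3.464}{\draw (0,\y)--(2,\y);}
 \draw (0,0)--(-.5,.866)--(0,1.732)--(-.5,2.598)--(0,3.464);
 \draw[line width=1.6pt] (1.3,0)--(2,0)--(2.5,.866)--(2,1.732)--(2.5,2.598)--(2,3.464)--(1.3,3.464) (2,1.732)--(1.3,1.732);
 \draw[fill=white] (1,1.732) circle (.09) (1,3.464) circle (.09);
 \end{scope}}
\draw[line width=1.6pt] (1.3,0)--(0,0)--(-.5,.866)--(0,1.732)--(-.5,2.598)--(0,3.464)--(.7,3.464) (0,1.732)--(.7,1.732);
\draw (2,3.464)--(2.5,4.33);
\draw[line width=1.6pt] (-.5,.866)--(-2.5,.866) node[left]{$t_{-1}$};
\draw[line width=1.6pt] (2.5,.866)--(4.5,.866) node[right]{$t_{1}$};
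\draw[line width=1.6pt] (4.5,7.794)--(5.1,8.833) node[right]{$t_{\omega}$};
\draw (0,3.464)--(-1,5.196) node[left]{$t_{\omega^2}$};
\draw (0,0)--(-.7,-1.212) node[left]{$t_{\omega^4}$};
\draw (2,0)--(2.7,-1.212) node[right]{$t_{\omega^5}$};
\fill (1,0) circle (.12) node[below]{$z$};
\fill (3.8,4.33) circle (.12) node[below right]{$z_1$};
\fill (3.3,4.33) circle (.12) node[below]{$z_2$};
\node[above] at (1,1.732){$m_1$}; \node[above] at (1,3.464){$m_2$};
\node[above] at (3.5,6.062){$m'_1$}; \node[above] at (3.5,7.794){$m'_2$};
\node at (-1.2,1.9){$W$}; \node at (3.2,1.9){$E$}; \node at (5.6,6.1){$C$};
\begin{scope}[shift={(10.5,4)},scale=0.7]
 \draw (-3,0)--(0,0)--(1.5,2.598) (0,0)--(2,-3.464);
 \fill (1.5,2.598) circle (.15) node[right]{$p$};
 \fill (2,-3.464) circle (.15) node[right]{$q$};
\end{scope}
\begin{scope}[shift={(15.5,4)},scale=0.7]
 \draw (-2,1.732)--(1,1.732)--(1.5,2.598) (1,1.732)--(3,-1.732)--(2,-3.464) (3,-1.732)--(5.5,-1.732);
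 \fill (1.5,2.598) circle (.15) node[right]{$p$};
 \fill (2,-3.464) circle (.15) node[right]{$q$};
\end{scope}
\end{tikzpicture}
\caption{Left: the graph $G$ for $N=2$ with shortened arms; the three combs are thick. Right: the tripod and the tree $\mathcal{N}_2$ on a bead}
\label{fig}
\end{figure}

\subsection{The pattern}

Fix $N\ge2$; later it will be the number of tiles. A \textit{ladder} consists of the \textit{rungs} $[0,N]+ij\sqrt3$, $0\le j\le N$, and two rails. The left ends of consecutive rungs are joined by two unit segments bulging to the left, and the right ends by two unit segments bulging to the right.

Take two ladders, and join the top right corner of the first one to the bottom left corner of the second one by a unit segment of direction $\omega$. Attach six \textit{arms} of the same large integer length:
\begin{itemize}
\item in the directions $\omega^2,\omega^4,\omega^5$ at the top left, bottom left and bottom right corners of the first ladder,
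\item in the directions $\pm1$ at the lowest bulges of the first ladder,
\item in the direction $\omega$ at the top right corner of the second ladder.
\end{itemize}
We obtain a plane graph $G$ in which adjacent edges meet at $2\pi/3$. Since the arms are long, the tip $t_u$ of the arm of direction $u$ is the only point where $\ip{\cdot}{u}$ is maximal on $G$.

Call the directions $\omega^2,\omega^4,\omega^5$ \textit{inert}. The arms $\omega^2$ and $\omega^5$ are collinear, so we can move the origin to a rational point such that $t_u\in\mathbb{R}u$ for all inert $u$.

The midpoints $m_1,\dots,m_N$ and $m'_1,\dots,m'_N$ of the upper $N$ rungs of the first and of the second ladder are called \textit{switches}. Let $X_0\subset G$ be a finite rational set containing the vertices and the switches. It cuts $G$ into \textit{gaps}. We require that the two gaps at each switch have length $\delta$ and that all other gaps are shorter. The following lemma is also proved in the Appendix.

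\begin{lemma}\label{lm:graph}
For small $\delta$ and straight $U$ the set $\M(X_0,U)$ consists of the trees obtained from $G$ by deleting one of the two gaps at every switch and adding the rays $t_u+\mathbb{R}_+u$, $u\in U$.
\end{lemma}

Fix such an $X_0$. Choose $z\in X_0$ near the middle of the lowest rung of the first ladder. Choose neighbouring points $z_1,z_2\in X_0$ near the middle of the lowest rung of the second ladder, with $z_1$ on the right.

Removing the switches with their gaps turns $G$ into a tree. We single out three of its subtrees, the \textit{combs}, by listing their ends:
\begin{itemize}
\item $W$ has the ends $t_{-1}$, $z$ and the left neighbours of $m_1,\dots,m_N$,
\item $E$ has the ends $t_{1}$, $z$ and the right neighbours of $m_1,\dots,m_N$,
\item $C$ has the ends $t_{\omega}$, $z_1$ and the right neighbours of $m'_1,\dots,m'_N$.
\end{itemize}
The tip of the arm is the \textit{root} of a comb, and the neighbours of the switches are its \textit{teeth}. For a minimizer let $k_W,k_E,k_C$ be the numbers of switches attached to the three combs, so that $k_W+k_E=N$. From now on $U$ belongs to
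\[
\mathcal{U}=\bigl\{\varnothing,\ \{\omega^2\},\ \{\omega^4\},\ \{\omega^5\},\ \{\omega^2,\omega^5\},\ \{\pm1\},\ \{\pm\omega\}\bigr\}.
\]
The first five sets are called inert. We apply Lemma~\ref{lm:replace} three times, each time with a new small rational $\varepsilon$ and for all $U\in\mathcal{U}$ at once. Unless stated otherwise $Y_x=\{0\}$; such a point contributes $0$ to $\gamma$.

\paragraph{Step 1: removing the vertices of $G$ from the terminals.}
At a vertex with edge directions $v_1,v_2,v_3$ put $Y_x=\{v_1,v_2,v_3\}$. At a corner with edge directions $v_1,v_2$ put $Y_x=\{-v_1-v_2\}$. By~\eqref{eq:maxwell} the local minimizers are tripods, and $\gamma$ is constant. The neighbouring terminals prevent any translation of edges. So the new minimizers are the old ones with a short spike at each corner. Now every terminal is a leaf or has two opposite edges.

\paragraph{Step 2: putting beads on the combs.}
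Orient each comb towards its root, together with the short edges leading to it from outside terminals. If an edge of direction $v$ is translated by $\zeta$, call $\Im(\bar v\zeta)/(\varepsilon\sqrt3/2)$ its \textit{offset}. At a Steiner point the outgoing offset is the sum of the two incoming ones. At a terminal with $Y_x=\{0\}$ the offset is zero.

At a tooth put $Y_x=v(\mathcal{B}-2+i\sqrt3)$, where $v$ points towards the switch. By Lemma~\ref{lm:bead} the local cost is $5$ whether the switch is attached or not, since the shift by $-2$ lowers the cost of the tripod by $2$. If the switch is attached, the edge leading to it cannot be translated, which forces $\beta=2$. So the offset leaving a tooth is $-4$ if the switch is attached and $-2$ otherwise.

At each terminal in the interior of a comb put $Y_x=v(N\mathcal{B}+iy_x)$, where $v$ points towards the root and $y_x\in\sqrt3\,\mathbb{Q}$. This bead accepts incoming offsets from an interval of length $3N$ and changes them by a constant. The offsets which can actually arrive lie in an interval of length $2N$. So, going from the teeth to the root, we can choose the $y_x$ so that always $0<\beta<3$. The offset arriving at the root is then $c-2k$, where $k$ is the number of attached switches and $c$ depends only on the comb.

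At the root $t_u$ of $W$ and of $C$ put the mirrored bead $Y_x=u(\overline{\mathcal{B}}+iy_x)$, placed so that its tripod has offset $c$. The root accepts the arriving offset exactly when $k=0$ if $u\notin U$, and exactly when $\beta=2k\le3$ if $u\in U$. At the root of $E$ put $Y_x=\mathcal{B}+iy_x$, placed so that its tripod has offset $c-2N$. It imposes the same conditions on $N-k$.

Again $\gamma$ is constant on $\M(\cdot,U)$. A tree has a refinement exactly when all three roots accept their offsets, and then the refinement is unique. So the new minimizers correspond to the positions of the switches with
\[
k_W=k_C=0\quad(U\text{ inert}),\qquad k_W\le1,\ k_C=0\quad(U=\{\pm1\}),\qquad k_W=0,\ k_C\le1\quad(U=\{\pm\omega\}).
\]

\paragraph{Step 3: discarding the degenerate trees.}
Put $Y_{m_j}=\{-1\}$ and $Y_{m'_j}=\{1\}$, that is, push the switches towards $W$ and $C$. Then $\gamma=2N-2k_W-2k_C$. The trees minimizing $\gamma$ have unique refinements, in which only the edges at the switches change length. Thus only $k_W=1$ survives for $U=\{\pm1\}$, and only $k_C=1$ survives for $U=\{\pm\omega\}$.

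\medskip
Let $X$ be the resulting rational set, rescaled so that all vertices of its minimizers lie in $B_{1/2}(0)$. A \textit{component} of a minimizer $T$ is the closure of a connected component of $T\setminus X$. Each comb has become one component, and we have proved the following.
\begin{itemize}
\item $\M(X,\varnothing)$ is a single tree $T_0$. Denote its comb components by $W_0,E_0,C_0$. For inert $U$ the only minimizer is $T_0$ with rays attached at the tips $t_u$.
\item $\M(X,\{\pm1\})=\{R_1,\dots,R_N\}$, where $R_j$ has the switch $m_j$ attached to $W$. Its comb components are $W_j,E_j,C_0$.
\item $\M(X,\{\pm\omega\})=\{L_1,\dots,L_N\}$, where $L_j$ has the switch $m'_j$ attached to $C$. Its comb components are $W_0,E_0,C_j$.
\item The rays of $W_1,\dots,W_N$ lie on one line, and the same holds for $E_j$ and for $C_j$. Fix rational points $o_{-1},o_1,o_\omega$ on these three lines.
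\end{itemize}
All these trees are hexagonal, and all have the component $J=[z_1z_2]$.

Finally we choose rotations $\rho_x\in\Omega$. Put $\rho_z=1$, $\rho_{z_1}=-1$, $\rho_{z_2}=\bar\omega$, and $\rho_{t_u}=u/\omega^2$ for inert $u$. For any other $x$ there are two cases. Either all sets $U_x(T)$ lie in one pair $\{\pm v\}$, or $x$ is the point $q$ of a bead at a tooth or at a root. In the second case $x$ is always a leaf, and its edge has two possible directions, at the angle $\pi/3$. In both cases we can choose $\rho_x$ so that all sets $U_x(T)/\rho_x$ are inert. Hence $U_x(T)/\rho_x$ equals $\{\pm1\}$ for $x=z,z_1$, equals $\{\pm\omega\}$ for $x=z_2$, and is an inert member of $\mathcal{U}$ for all other $x$.

\subsection{Substituting the pattern into itself}

Let $A$ be generated by the maps
\[
f_x(\zeta)=x'+r_x\rho_x\zeta,\qquad x\in X,
\]
where $r_x\le\varepsilon$, $|x'-x|\le\varepsilon$, and $t_u'=t_u$ for inert $u$. Let $o_{\omega^2}$ be the fixed point of $f_{t_{\omega^2}}$, and put $o_u=f_{t_u}(o_{\omega^2})$ for inert $u$. Note that $o_u\in\mathbb{R}u$ for these $u$.

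An \textit{end} of a component $F$ is a pair $(x,v)$ such that $F$ leaves $x\in X$ in the direction $v$. Put
\[
Z(F)=\bar u\,o_u-\sum_{\text{ends }(x,v)}\bar v\,f_x(o_{v/\rho_x}),
\]
where the first term is present only if $F$ has a ray, of direction $u$. By~\eqref{eq:maxwell}, $\Im Z(F)=O(\varepsilon)$. An inert ray is a component by itself, and it has $Z=0$.

A \textit{labelling} assigns to every word $w$ over $X$ a tree $T_w\in\M(X,U_w)$, where $U_w=\varnothing$ for the empty word and $U_{wx}=U_x(T_w)/\rho_x$. A \textit{piece} is a pair $(w,F)$ with $F$ a component of $T_w$. For each end $(x,v)$ of $F$ we glue below $(w,F)$ the piece $(wx,F')$ such that $F'$ contains the ray of direction $v/\rho_x$. A maximal glued family of pieces is a \textit{strand}. Its top piece has no ray, and every other piece has one. For a strand $\Lambda$ put
\[
Z(\Lambda)=\sum_{(w,F)\in\Lambda}r_wZ(F).
\]
A labelling is \textit{balanced} if all $Z(\Lambda)$ are real.

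\begin{lemma}\label{lm:subst}
The following holds if $\varepsilon$ is small in terms of $X$.
\begin{itemize}
\item[(i)] Every Steiner tree $S$ for $A$ determines a labelling, and $\H(S)=\sum_\Lambda|Z(\Lambda)|$. Given $U_w$, the label $T_w$ can be read off from an approximation of $f_w^{-1}(S)\cap D$ of a fixed accuracy.
\item[(ii)] Every balanced labelling is realized by a tree $\Sigma$ on $A$ of length $\sum_\Lambda Z(\Lambda)$, and no other Steiner tree has this labelling. The magnification $f_w^{-1}(\Sigma)\cap D$ depends only on the labels of the words beginning with $w$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $\eta<\pi/12$ much smaller than the Hausdorff distances between the sets $T\cap D$ for different minimizers $T$. Take $\tau\le\eta$ from Lemma~\ref{lm:0}(iii), common to all $U\in\mathcal{U}$. For small $\varepsilon$ we have $\sum r_x\le1/2$. Then the segments $f_w([0,x'])$ join $A\cup\{0\}$ into a continuum of length at most $2|X|$. So for small $\varepsilon$ the set $A$ is a $\tau$-thickening of $X$, with $K^x=f_x(A)$.

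(i) Let $S$ be any $(U,\tau)$-tree for $A$ with $U\in\mathcal{U}$. It $\eta$-follows some $T$. We claim that $f_x^{-1}(S\cap\overline{B_\eta(x)})$ is a $(U_x(T)/\rho_x,\tau)$-tree for $A$. For small $\varepsilon$ the crossing points are far enough, and the angles are less than $\eta$. It remains to improve $\eta$ to $\tau$.

All angles at Steiner points equal $2\pi/3$. So the edges of $S$ corresponding to a component $F$ of $T$ are turned by one and the same angle $\theta$. If $F$ has a ray, then $|\theta|<\tau$ by assumption. Suppose it has none. By Lemma~\ref{lm:0}(i) the edge corresponding to an end $(x,v)$ continues straight to a point $x+O(\varepsilon)$. Applying~\eqref{eq:maxwell} to the tree prolonged in this way, we see that $\theta$ is the argument of $\H(F)+O(\varepsilon)$. So $|\theta|<\tau$ for small $\varepsilon$, and the claim is proved.

A Steiner tree for $A$ is a $(\varnothing,\tau)$-tree. Iterating the claim gives the labelling, and the labels can be read off by the choice of $\eta$. The circles $f_w(\partial B_\eta(x))$ cut $S\setminus A$ into finite trees, one for each piece. The edges belonging to a strand $\Lambda$ are turned by a common angle $\theta$.

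Sum~\eqref{eq:maxwell} over the pieces of $\Lambda$ with $|w|\le n$. The terms coming from the glued ends cancel, and so do the corresponding terms of $\sum r_wZ(F)$. The remaining terms of the two sums differ by $O(\sum_{|w|=n}r_w)=O(2^{-n})$. Therefore
\begin{equation}\label{eq:strand}
e^{i\theta}\cdot(\text{length of the part of $S$ belonging to }\Lambda)=Z(\Lambda).
\end{equation}
Since $\H(A)=0$, this proves (i).

(ii) For a piece $(w,F)$ with a ray of direction $u$ put $y(w,F)=-r_w^{-1}\Im\sum r_{w'}Z(F')$, where the sum is over this piece and all pieces below it. Then $y(w,F)=O(\varepsilon)$. In the coordinates $f_w^{-1}$, prescribe for this ray the line
\[
\Im\bigl(\bar u(\zeta-o_u)\bigr)=y(w,F).
\]
This also prescribes a line at every end of every piece.

Offsets add at Steiner points. So a tree with the edge directions of $F$ and with outer edges on given nearby lines exists exactly when the right-hand side of~\eqref{eq:maxwell} is real, and then it is unique. For a piece with a ray this condition is the definition of $y$. For a top piece it is $\Im Z(\Lambda)=0$. We get a tree $O(\varepsilon)$-close to $F$ for every piece. Cut these trees at the circles as in (i), and let $\Sigma$ be their union together with $A$.

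The pieces with $|w|\le n$ join the disjoint discs $f_w(\overline{B_\eta(x)})$, $|w|=n$, into a continuum, without cycles between the discs. These continua decrease to $\Sigma$ and the radii tend to zero. So $\Sigma$ is a tree on $A$, and its length is given by~\eqref{eq:strand} with $\theta=0$. The statement on magnifications is clear from the construction.

If a Steiner tree has this labelling, then $\theta=0$ in~\eqref{eq:strand} for every strand. The same summation over the pieces below a given one shows that the edges lie on the prescribed lines. So the tree is $\Sigma$.
\end{proof}

\subsection{Tilings}

Take $N$ Wang tiles. Tile $j$ has colours $\cb(j),\ct(j),\cl(j),\crr(j)\in\{0,\dots,Q-2\}$, so the colour $Q-1$ is unused. We assume that the \textit{void} tile $(0,0,0,0)$ is present and is the only tile with bottom colour $0$. Fix \textit{border colours} $c_1=0$, $c_2\in\{1,\dots,Q-1\}$ and $c_3=\dots=c_N=Q-1$. Let $1/r\ge2Q^2$ be a large integer, and put
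\[
r_{z_2}=r^2,\qquad r_x=r\quad(x\ne z_2).
\]
Fix a \textit{bonus} $g\in\{0,r^9\}$. Finally let $\sigma_0,\sigma_1,\dots$ be an eventually constant sequence of colours, and put $\xi=\sum\sigma_kr^k\in\mathbb{Q}\cap[0,2Q]$.

Write $\alpha=\Im Z/\sqrt3$ and $\ell(T)=\sum_{F}\Re Z(F)$, where $F$ runs over the components of $T$.

\begin{lemma}\label{lm:tune}
There are rational points $x'=x+O(r)$ such that for $1\le j\le N$
\begin{gather*}
\alpha(W_j)=r\bigl(\cb(j)+Q\cl(j)-rQ\crr(j)\bigr),\qquad \alpha(E_j)=-r^3\ct(j),\\
\alpha(C_j)=-r^2Qc_j,\qquad\alpha(C_0)=-r^2\xi,
\end{gather*}
and $\alpha=0$ for all other components. Moreover, all $\ell(R_j)$ are equal, $\ell(L_2)=\ell(L_1)-g$, and $\ell(L_j)=\ell(L_1)$ for $j\ge3$. The constant in $O(r)$ depends only on $X$ and $Q$. Only one of the points $x'$ depends on $\xi$, and it does so affinely.
\end{lemma}

\begin{proof}
First let $\xi=0$, and start with $x'=x$. By~\eqref{eq:maxwell}, and since minimizers have equal costs, all required equalities hold up to $O(r)$. A component other than $J$ and the combs has only ends $(x,v)$ with inert $v/\rho_x$. For such an end $f_x(o_{v/\rho_x})\in x'+\mathbb{R}v$, so the component has $\alpha=0$ exactly. The following moves preserve this.

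Move $z_1$ vertically to get $\alpha(J)=0$.

Next consider the point $q$ of the bead at the $j$-th tooth of a comb, say $W$. In the coordinates of the bead, its edge leaves $q$ in the direction $\omega$ if the switch is attached and in the direction $\omega^2$ otherwise. Since $\omega-\omega^2=1$, a vertical move of $q$ changes $\alpha(W_j)-\alpha(W_0)$ proportionally and preserves $\alpha(W_i)-\alpha(W_0)$ for $i\ne j$. In this way we adjust all these differences for all three combs.

The edge at the point $p$ of a root bead has the same direction in all trees. So moving $p$ adds one number to $\alpha(W_0),\dots,\alpha(W_N)$, and likewise for $E$ and $C$. This gives the required values of $\alpha$.

Moving $m_j$ by $\kappa$ along its rung towards $W$ preserves all $\alpha$. It changes $\ell(R_j)$ by $-\kappa$ and every other $\ell(R_i)$ by $\kappa$. The points $m'_j$ act on the numbers $\ell(L_i)$ in the same way. This gives the required relations for $\ell$.

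For a general $\xi$, move in addition the point $q$ of the root bead of $C$ by $\pm2r^2\xi$ along the direction which its edge has in $C_1,\dots,C_N$. This adds one real number to $Z(C_1),\dots,Z(C_N)$. In $C_0$ this edge is turned by $\pi/3$, so with the proper sign $\alpha(C_0)$ becomes $-r^2\xi$. The relations for $\ell$ are preserved.
\end{proof}

For small $r$, independently of $\xi$, Lemma~\ref{lm:subst} applies to the resulting rational set $A$. Its dimension is positive and at most $\ln|X|/\ln(1/r)$.

Call $w$ a \textit{row word} if it ends with $z$ or $z_1$, and a \textit{link word} if it ends with $z_2$. A labelling is just an arbitrary choice of numbers $j(w)\in\{1,\dots,N\}$ for these words: $T_w=R_{j(w)}$ for a row word and $T_w=L_{j(w)}$ for a link word. Every other word is labelled by $T_0$ with some inert rays. Hence
\begin{equation}\label{eq:real}
\sum_\Lambda\Re Z(\Lambda)=\sum_wr_w\ell(T_w)=\mathcal{L}-g\sum_{w:\ T_w=L_2}r_w,
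\end{equation}
where $\mathcal{L}\in\mathbb{Q}$ does not depend on the labelling.

Every word $w$ which is not a link word starts a \textit{quadrant}. Put $w_n=wz_2^n$, and place the tile $j_{n,k}=j(w_nz_1z^k)$ in row $n\ge0$ and column $k\ge0$. Colour the boundary of the quadrant by the conventions
\[
\ct(j_{-1,k})=\sigma_k,\qquad\crr(j_{0,-1})=0,\qquad\crr(j_{n,-1})=c_{j(w_n)}\quad(n\ge1).
\]
Every word $w$ which is not a row word starts an \textit{idle row} of tiles $j(wz^{k+1})$, $k\ge0$. Each number $j(\cdot)$ occurs exactly once among the quadrants and the idle rows.

In a quadrant let $\Lambda_n$ be the strand containing the comb $C$ of $w_n$. It continues into the combs $W$ of the words $w_nz_1z^k$. For $n=0$ its top piece is $(w,C_0)$. For $n\ge1$ its top piece is $(w_{n-1},J)$, and it also contains the combs $E$ of the words $w_{n-1}z_1z^k$. All its other pieces are inert rays. Since $r_{w_n}=r^2r_{w_{n-1}}$, Lemma~\ref{lm:tune} gives
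\begin{equation}\label{eq:digits}
\alpha(\Lambda_n)=r^2r_{w_n}\sum_{k\ge0}d_{n,k}r^k,\qquad
d_{n,k}=\bigl[\cb(j_{n,k})-\ct(j_{n-1,k})\bigr]+Q\bigl[\cl(j_{n,k})-\crr(j_{n,k-1})\bigr].
\end{equation}
The integer $d_{n,k}$ vanishes exactly when the tile $j_{n,k}$ matches on its bottom and left sides. As $|d_{n,k}|<Q^2$ and $r\le1/(2Q^2)$, the first non-zero digit dominates the series. So
\begin{equation}\label{eq:error}
d_{n,k}\ne0\quad\Longrightarrow\quad|\alpha(\Lambda_n)|\ge\tfrac12\,r^{k+2}\,r_{w_n}.
\end{equation}

An idle row has two strands, with top pieces $(w,W_0)$ and $(w,E_0)$. The same computation shows that both have $\alpha=0$ exactly when all tiles of the row are void. All remaining strands always have $\alpha=0$. We conclude:
\begin{quote}
\textit{a labelling is balanced if and only if every quadrant is correctly tiled and every idle row is void.}
\end{quote}

We use the standard tiles of a Turing machine. The tape has cells $0,1,2,\dots$, and the head never leaves it. The head starts in cell $0$ in a state $s_0$ which is never entered again. Writing tiles as $(\cb,\ct,\cl,\crr)$, with all named colours different from $0$, we take the void tile and
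\begin{itemize}
\item $(a,a,0,0)$, $(a,(s,a),\overrightarrow{s},0)$ and $(a,(s,a),0,\overleftarrow{s})$ for all symbols $a$ and states $s$,
\item $((s,a),b,0,\overrightarrow{s'})$ or $((s,a),b,\overleftarrow{s'},0)$ for an instruction $(s,a)\mapsto(s',b)$ which moves right or left, respectively.
\end{itemize}
Let $\sigma$ be the initial configuration. Then the tilings with left border $0$ are the infinite runs of the machine, and row $n$ shows step $n$.

We can now prove the theorems.

\begin{proof}[Proof of Theorem~\ref{th:noncomp}(i)]
By Kleene~\cite{Kl} there is an infinite computable tree of binary strings with no computable infinite branch. Take a non-deterministic machine which chooses bits one after another and gets stuck as soon as the chosen string leaves this tree. It has infinite runs, but no computable ones.

Put $g=0$ and $c_2=Q-1$, so that a correct tiling has left border $0$. Balanced labellings exist, and they give trees of length $\mathcal{L}$. By Lemma~\ref{lm:subst}(i) and~\eqref{eq:real}, the labelling of every Steiner tree $S$ is therefore balanced. So the quadrant of the empty word displays an infinite run.

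If $S$ were computable, we could compute this run by Lemma~\ref{lm:subst}(i). Suppose that $S$ is self-similar. The magnification at $wx$ is determined by $x$ and the magnification at $w$. So the labels of row words are produced by a finite automaton, and again the run is computable.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:undec} and~\ref{th:noncomp}(ii)]
Now take a deterministic machine which runs forever, and let some of its right-moving instructions \textit{ring a bell}. We assume that they are executed only in cell $0$ and not at step $0$. Let $I$ be the set of steps at which the bell rings. Give the tiles of these instructions a new left colour $\star$ instead of $0$. Add the \textit{erasers} $((s_0,a),0,0,\diamond)$ and $(a,0,\diamond,\diamond)$, where $\diamond$ is another new colour.

There are two tilings with bottom colours $\sigma$ and left border colours in $\{0,\star\}$. The \textit{honest} one shows the run, and its border has $\star$ exactly in the rows $n\in I$. The \textit{erased} one has erasers in row $0$, void tiles above, and border $0$. We need a local form of this fact:
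\begin{itemize}
\item[$(*)$] if $d_{n,k}=0$ for all $n\le\nu$ and $k\le\nu-n+1$, then the tiles $j_{n,k}$ with $n+k\le\nu$ all agree with the honest tiling or all agree with the erased tiling.
\end{itemize}
Indeed, the only choice is between the instruction and the eraser at $(0,0)$. Any other tile is determined by its bottom colour, its left neighbour (if any) and the bottom colour of its right neighbour. So $(*)$ follows by induction on $n$, and on $k$ within a row.

Let $\Sigma$ be the tree of the balanced labelling in which all quadrants are erased. By~\eqref{eq:real} its length is $\mathcal{L}$. Since $\sigma$ is eventually constant, only finitely many different labellings occur below the words $w$. So $\Sigma$ is self-similar by Lemma~\ref{lm:subst}(ii). The numbers $y(w,F)$ are rational and are computed from $\sigma$ by summing geometric series. Hence $(A,\Sigma)$ is an explicit pair. For a fixed machine, $X$ and $r$ are fixed finite data, and this pair is computable from the input of the machine.

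\smallskip
\textit{Uniqueness.} Take a universal machine which on input $P$ rings if and only if $P$ halts. Put $g=0$ and $c_2=Q-1$. By Lemma~\ref{lm:subst} and~\eqref{eq:real}, the Steiner trees for $A$ correspond bijectively to the balanced labellings, and $\Sigma$ is one of them. The border colour $\star$ is not available, so the honest tiling can be used exactly when $I=\varnothing$. This proves Theorem~\ref{th:undec}(ii).

\smallskip
\textit{Optimality.} Put $g=r^9$ and $c_2=\star$. We claim that for small $r$ the Steiner trees for $A$ have length
\begin{equation}\label{eq:length}
\mathcal{L}-\mu\sum_{n\in I}r^{2n},\qquad\text{where}\quad\mu=r^9\sum_{w\text{ not a link word}}r_w .
\end{equation}
Here $\mu$ is a positive rational number. By~\eqref{eq:real} this is the length of the tree whose quadrants are all honest. For the lower bound take any labelling. We show that in each quadrant the bonuses taken in the rows $n\notin I$ are outweighed by $\sum_n(|Z(\Lambda_n)|-\Re Z(\Lambda_n))$. Different quadrants have different strands, so by Lemma~\ref{lm:subst}(i) and~\eqref{eq:real} this suffices.

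Let $\nu\notin I$ be the first such row with border $\star$. The bonuses in question sum to at most $g\sum_{n\ge\nu}r_{w_n}\le2r^9r_{w_\nu}$. Neither of the two tilings has left colour $\star$ at $(\nu,0)$. So by $(*)$ we have $d_{n,k}\ne0$ for some $n\le\nu$ and $k\le\nu-n+1$. By~\eqref{eq:error},
\[
(\Im Z(\Lambda_n))^2\ge\tfrac34\,r^6\,r^{2(\nu-n)}\,r_{w_n}^2=\tfrac34\,r^6\,r_{w_n}r_{w_\nu}.
\]
The top piece of $\Lambda_n$ has scale at most $r^{-2}r_{w_n}$. So $|Z(\Lambda_n)|\le Mr^{-2}r_{w_n}$, where $M$ depends only on $X$. Hence for $r<3/(16M)$
\[
|Z(\Lambda_n)|-\Re Z(\Lambda_n)\ge\frac{(\Im Z(\Lambda_n))^2}{2|Z(\Lambda_n)|}\ge\frac{3}{8M}\,r^8r_{w_\nu}>2r^9r_{w_\nu},
\]
and~\eqref{eq:length} is proved.

In particular $\Sigma$ is a Steiner tree exactly when $I=\varnothing$. For the universal machine this is Theorem~\ref{th:undec}(i).

Finally, take a machine which rings at steps $n_1<n_2<\dots$ with $n_{k+1}/n_k\to\infty$. Since $1/r$ is an integer, $\sum_kr^{2n_k}$ is a Liouville number. So the length~\eqref{eq:length} is transcendental, which is Theorem~\ref{th:noncomp}(ii).
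\end{proof}

\section{Appendix}

We use Go{\l}\k{a}b's theorem in its local form (see~\cite{DT}): if continua $S_k$ converge to $T$ in the Hausdorff metric, then $\H(T\cap O)\le\liminf\H(S_k\cap O)$ for every open set $O$.

\begin{proof}[Proof of Lemma~\ref{lm:0}]
(i) Let the port edge start at $s$ and have direction $d$. We may assume $s\notin K$, so $s$ is a Steiner point. From $s$ follow the path which uses only the directions $d\omega^2$ and $d\omega$, and the path which uses only $d\bar\omega^2$ and $d\bar\omega$. Both can be continued at every Steiner point. Neither contains a port edge, because port edges make angles less than $\pi/6$ with $\pm d$. So the paths end at, or converge to, points $p_1,p_2\in K$. We have $\angle p_1sp_2\ge2\pi/3$, whence $|s-p_1|\le|p_1-p_2|\le\diam K$.

(ii) For large $R$ let $T_R$ be a shortest continuum which contains $X$ and meets the lines $\ip{\zeta}{u}=R$, $u\in U$, at some points $a_u$. Any network can be prolonged to these lines, so the cost of $T_R$ tends to $h(X,U)$. If some $a_u$ were not a leaf, then $\H(T_R)\ge(|U|+1)R-O(1)$, while an obvious competitor has length $|U|R+O(1)$. So $a_u$ is a leaf, and by minimality its edge has direction $u$. By (i) these edges start in a bounded region. Cutting them at a fixed large $R_0$ shows that the cost of $T_R$ is at least that of $T_{R_0}$. So $T_{R_0}$ is a minimizer.

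(iii) Let $S_k$ be $(U,\tau_k)$-trees for $\tau_k$-thickenings $K_k$, with $\tau_k\to0$. It suffices to find a subsequence which $\eta$-follows a minimizer. By (i) we may assume that the starting points of the port edges converge to points $s_u$, and that the $S_k$ without their port edges converge in the Hausdorff metric. Let $T$ be the limit together with the rays $s_u+\mathbb{R}_+u$.

Cut the port edges and the rays to length $L$. The cut $S_k$ is a Steiner tree for $K_k$ and the new endpoints. So its length tends to the Steiner length of $X\cup\{s_u+Lu\}$. By Go{\l}\k{a}b's theorem the cut $T$ is a Steiner tree for this set, and the lengths converge. Any network with marked points $b_u$ yields a competitor if we add the segments $[b_u,s_u+Lu]$. Their lengths are $\ip{s_u+Lu-b_u}{u}+o(1)$ as $L\to\infty$. Hence $T\in\M(X,U)$.

As $\eta$ is small, the discs $\overline{B_{2\eta}(x)}$ are disjoint and meet $T$ only in radii. Convergence of the total lengths and Go{\l}\k{a}b's theorem give $\limsup\H(S_k\cap V)\le\H(T\cap V)$ for every compact $V$.

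Let $y\in T\setminus X$, and take a small $\rho$ such that $T\cap\overline{B_\rho(y)}$ consists of $n\in\{2,3\}$ radii. By the coarea inequality, for large $k$ some circle around $y$ of radius between $\rho/2$ and $\rho$ crosses $S_k$ transversally, away from the vertices, in at most $n$ points. There are no terminals inside this circle, so there $S_k$ is one segment or one tripod. By Hausdorff convergence it is a segment if $n=2$ and a tripod if $n=3$. Covering the cut $T$ outside $\bigcup B_{\eta/2}(x)$ by finitely many discs $B_{\rho/2}(y)$, we get the first condition in the definition of following.

Since $T$ is a tree, the part of $S_k$ outside $B_\eta(x)$ consists of disjoint continua, each meeting $\overline{B_\eta(x)}$ in one point. So $S_k\cap\overline{B_\eta(x)}$ is connected. It is a Steiner tree for $K_k^x$ and the crossing points, since otherwise $S_k$ could be shortened.
\end{proof}

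\begin{proof}[Proof of Lemma~\ref{lm:graph}]
Let $T\in\M(X_0,U)$. By Lemma~\ref{lm:0}(i) we can cut its rays at lines $\ip{\zeta}{u}=R$ with $R$ independent of $\delta$. Let $G_U$ be the union of $G$ and the perpendiculars from the tips $t_u$, $u\in U$, to these lines. It is the only shortest continuum containing $G$ and meeting the lines, and $\H(T)\le\H(G_U)$. By Go{\l}\k{a}b's theorem $T\to G_U$ as $\delta\to0$.

Let the port edge of direction $u$ start at $s$. Then $\ip{s}{u}\ge\ip{t_u}{u}$, since otherwise the perpendicular from $t_u$ is a shorter replacement. Suppose that $s$ is a Steiner point. The two paths from the proof of Lemma~\ref{lm:0}(i) move away from the line $s+\mathbb{R}u$ at a fixed rate and stay close to $G_U$. So they are short and end on the arm of direction $u$. Their ends lie on opposite sides of a line parallel to this arm, which is impossible. Hence $s=t_u$.

The rest of $T$ is thus a Steiner tree for $X_0$. Its edges have length at most $\delta$, because a longer edge could be exchanged for a gap. We show that it has no Steiner points. Fix a small $\eta>0$.

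Let a Steiner point be farther than $\eta$ from all vertices of $G$ of degree two or three. Near this point $G$ lies on a line. At every Steiner point some edge makes an angle at most $\pi/3$ with the normal pointing away from this line. Following such edges we meet no terminal and reach a fixed distance from $G$. This is impossible for small $\delta$.

So every Steiner point $s$ is within $\eta$ of such a vertex $c$, and $s\ne c$ because $c$ is a terminal. Near $c$ the graph $G$ lies on three rays, which divide the plane into sectors of angle $2\pi/3$. Take a closed sector containing $s$. Some edge from $s$ has a direction belonging to this sector and leads to its interior. The other end of this edge is not on $G$, so it is again a Steiner point, and it is within $\eta$ of $c$. Repeating this step we obtain an infinite path which advances along the bisector of the sector. This is impossible in a finite tree.

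Hence the tree is a minimum spanning tree of $X_0$. Two non-neighbouring points of $X_0$ at distance at most $\delta$ lie on one edge of $G$, or on two edges meeting at $2\pi/3$. So they are joined by a chain of gaps, each strictly shorter than their distance. Therefore a minimum spanning tree uses only gaps. It contains all gaps shorter than $\delta$, which form a tree, and exactly one gap at each switch. All such trees have the same length.
\end{proof}

\end{document}
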